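\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\title{When Sincerity Wins in Every Equilibrium:\\ The Boston Mechanism with Arbitrary Utilities and Long Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a student gain from being unable to strategize, whichever equilibrium is played? Babaioff, Gonczarowski, and Romm showed that under the Boston mechanism with random tie-breaking, linearly many students in a large random market prefer to be sincere and linearly many prefer to be sophisticated. Their theorem assumes two acceptable schools of similar value, and its set of students who prefer sincerity depends on the equilibrium. We prove the result for every fixed list length, all utilities, all capacities, and every ratio of schools to students. With three or more acceptable schools, we also remove the dependence on the equilibrium: for linearly many students, the worst equilibrium when sincere beats the best equilibrium when sophisticated. We show that this stronger statement can fail with two acceptable schools. Finally, we extend the original conclusion to lists of unbounded length, including complete lists, when the utility of the $\ell$th choice is $O(1/\log\ell)$.
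\end{abstract}

\section{Introduction}

The Boston mechanism (BM) assigns school seats in rounds, and its admissions are final. A student who spends the first round on a popular school may therefore find her other options gone. This seems to favor sophisticated students, who choose their rank-order lists (ROLs) strategically, over sincere students, who report the truth. \citet{ps} confirm this intuition for strict priorities: comparing Pareto-dominant equilibria, a student is weakly better off sophisticated.

\citet[henceforth BGR]{bgr} show that lotteries change the picture. A student known to be sincere is committed to her favorite school, and this can drive competitors away. Their Theorem~3.1 concerns a random market with $n$ students and $n$ single-seat schools. Each student values two schools, at $u^1$ and $u^2$, where $u^1>u^2>\frac23u^1$. In expectation, linearly many sincere students would rather be sophisticated. Moreover, for each equilibrium, linearly many sophisticated students would do better if they were sincere.

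This leaves three questions. The first is whether the restriction on utilities matters; BGR's Remark~3.3 suggests that it does. The second is what happens with longer lists. Their Remark~3.4 asserts an extension without proof, and suggests obtaining it by imposing a steep fall in utility after the second choice. The third is whether the benefit of sincerity is more than equilibrium selection. In BGR's construction, a student who becomes sincere secures a payoff that she already had in her favorite equilibrium.

Our main result, Theorem~\ref{thm:main}, places no restriction on the utilities $u^1>\dots>u^k>0$, for any fixed number $k\ge2$ of acceptable schools. For $k\ge3$ it also answers the third question: linearly many students get strictly more in \emph{every} equilibrium when sincere than in \emph{every} equilibrium when sophisticated. The reason differs from crowding out. A sincere student wastes her second round on a school that is already full. A competitor who knows this need not rush to a fallback school that they share. She tries a better school first and sometimes gets in, which leaves the fallback to the sincere student.

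Theorem~\ref{thm:long} treats lists of any length, including complete lists, under a mild decay condition. Here no small group of schools is isolated, since any student may apply to any of them. We prove an inequality on equilibrium demand that takes the place of isolation. Theorem~\ref{thm:two} shows that the hypothesis $k\ge3$ above cannot be dropped. In BGR's model with $k=2$ and $u^2\le u^1/7$, only $o(n)$ students prefer sincerity across all equilibria.

Section~\ref{sec:model} presents the model, and Sections~\ref{sec:main}--\ref{sec:two} present the three theorems. The probabilistic estimates are in Appendix~\ref{app}.

\subsection{Additional Related Literature}

\citet{acy} show that with coarse priorities BM can benefit sincere students relative to Deferred Acceptance. \citet{gyz} study random markets with two districts and strict priorities, and show that many students gain in all equilibria when \emph{another} student becomes sophisticated. Random markets with complete lists are studied under truthful reporting by \citet{pw} and \citet{o26}, and under equilibrium play with known strict priorities by \citet{o25}. We know of no earlier strengthening of BGR's theorem.

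We take three ideas from BGR: counting small isolated submarkets, fixing a student's report by giving her an uncontested second choice, and using two students who can crowd each other out. The value of commitment in general games is studied by \citet{vz}. The ordering by thresholds in Section~\ref{sec:two} is in the spirit of the congestion games of \citet{mil}, although second-round applications take our game outside that class.

\section{The Model}\label{sec:model}

\paragraph{Schools, Students, and Utilities}
There are $n$ students and $m=\lceil\alpha n\rceil$ schools, each with $q$ seats, where $\alpha>0$ and $q\ge1$ are fixed. Students rank all schools independently and uniformly at random. A student gets utility $u^\ell$ from her $\ell$th choice, where $u^1>\dots>u^k>0$ and $u^\ell=0$ for $\ell>k$. She gets $0$ if unmatched. Her top $k$ schools are \emph{acceptable}. BGR's model is the case $\alpha=q=1$.

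\paragraph{The Boston Mechanism}
In round $t$, each unmatched student applies to the $t$th school on her ROL, if there is one. Each school permanently admits applicants in priority order while it has seats. Priorities are uniformly random orders, drawn after the ROLs are submitted. They are either independent across schools (multiple tie-breaking, MTB) or common to all schools (single tie-breaking, STB). Sections~\ref{sec:main} and~\ref{sec:long} cover both rules. We use two elementary facts.
\begin{itemize}
\item Fix the lottery and the ROLs of all students but $j$. Rejected applications affect nobody, so whether a school would admit $j$ in round $t$ does not depend on where she was rejected earlier. A school that would reject her in one round would reject her in all later rounds.
\item If $N$ other students list $s$ first, then $s$ would admit $j$ in round~1 with probability $\min\{1,q/(N+1)\}$. If $N\ge q$, it would not admit her later.
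\end{itemize}

\paragraph{Sincerity and Sophistication}
Each student is independently sincere with probability $p$, and is otherwise sophisticated. A sincere student lists her acceptable schools in their true order. A sophisticated student may submit any ordered list of acceptable schools.\footnote{BGR use this convention implicitly, when they treat a school that nobody else values as guaranteed. The proof of Theorem~\ref{thm:long} also works if unacceptable schools may be listed.} Rankings and types are commonly known. An \emph{equilibrium} is a possibly mixed Nash equilibrium among the sophisticated students.

Hold the types of all other students fixed. A student \emph{unconditionally prefers sincerity} if her expected utility in every equilibrium with her sincere is strictly higher than in every equilibrium with her sophisticated. \emph{Unconditionally preferring sophistication} is defined symmetrically.

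\section{Relative Gains: Arbitrary Utilities}\label{sec:main}

\begin{theorem}[Both Types Often Gain, for All Utilities]\label{thm:main}
Fix $k\ge2$, any $u^1>\dots>u^k>0$, any $q$ and $\alpha$, and $p\in[0,1]$. There is $\tau>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item If $p>0$, there is a set of sincere students of expected size at least $\tau n$, each of whom unconditionally prefers sophistication.
\item If $p<1$ and $k\ge3$, there is a set of sophisticated students of expected size at least $\tau n$, each of whom unconditionally prefers sincerity.
\item If $p<1$ and $k=2$, select any equilibrium in each realized market. There is a set of sophisticated students of expected size at least $\tau n$, each of whom strictly prefers every equilibrium with her sincere to the selected one.
\end{enumerate}
The preferences in part~1 survive any change in the other students' types. Those in parts~2 and~3 survive if other members of the set become sincere and if any sincere students become sophisticated.
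\end{theorem}

BGR's theorem is the case $k=2$, $\alpha=q=1$, $u^2>\frac23u^1$. We begin with an example of the effect behind part~2.

\begin{example}[A Wasted Round Can Help]\label{ex}
Let $q=1$ and $(u^1,u^2,u^3)=(4,3,2)$, and use MTB. Student $z$ ranks $a\succ a'\succ b$, and a sophisticated student $y$ ranks $c\succ b\succ c'$. One other student lists each of $a,a'$ first, and five others list each of $c,c'$ first. Nobody else wants $b$.

A sophisticated $z$ can skip $a'$ and apply to $b$ in round~2. Against this, trying $c$ and then $b$ gives $y$ only $\frac16\cdot4+\frac56\cdot\frac34\cdot3<3$. So $y$ takes $b$ at once, and $z$ gets $2$. A sincere $z$ reaches $b$ only in round~3, so $y$ can try $c$ at no risk. Now $y$ gets $3+\frac16$ and $z$ gets $2+\frac16$.
\end{example}

To find such configurations in a random market, we need some terminology. A \emph{pattern} consists of finitely many students and schools, with one student designated the \emph{root}. It prescribes types for some of its students. For each of its students, it also prescribes a nonempty initial \emph{segment} of her ranking, made of pattern schools. The graph that joins each student to the schools in her segment must be a tree. A \emph{copy} is an injective placement of the pattern in the market that meets these prescriptions. A copy is \emph{$L$-isolated} if no student in the market has one of its schools among her top $L$, except as prescribed.

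\begin{lemma}[Patterns are Common]\label{lem:count}
Fix a pattern whose prescribed types have positive probability, and fix $L$ at least the length of each segment. The number of $L$-isolated copies rooted at a given student is bounded by a constant, and its expectation has a positive limit.
\end{lemma}

The proof is in Appendix~\ref{app}. An \emph{anchor} of a school $s$ is a pattern student with segment $(s,s')$, where $s'$ is in no other segment. In a $k$-isolated copy, an anchor of either type lists $s$ first in every equilibrium. Indeed, the ROL $(s,s')$ gives her $u^1$ whenever $s$ would admit her in round~1, and $u^2$ otherwise. An ROL that starts elsewhere never does better. It does strictly worse when both its first school and $s$ would admit her in round~1, which has positive probability. An empty ROL is never a best response.

\begin{lemma}[Sincerity Can Win in Every Equilibrium]\label{lem:strong}
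Let $k\ge3$. There is a pattern with segments of length at most $k$ and two prescribed types, a sophisticated root $z$ and a sophisticated student $y$, with the following property. In every $k$-isolated copy, $z$ unconditionally prefers sincerity.
\end{lemma}

\begin{proof}
Let $\gamma=1/((q+1)(q+2))$, and choose $H>q$ with $u^1q/(H+1)<\gamma u^2$. Prescribe all $k$ acceptable schools of $z$ and of $y$. They share just one school $b$, which is third for $z$ and second for $y$. Let $a$ and $c$ be the first choices of $z$ and $y$. Give $q-1$ anchors to $b$, give $q$ anchors to each other school of $z$, and give $H$ anchors to each other school of $y$. After round~1, only $b$ can admit $z$ or $y$. It then has at most one seat left, and nobody else competes for that seat.

\emph{Suppose that $z$ is sincere.} The ROL $(c,b)$ gives $y$ utility $u^1$ if $c$ admits her, and $u^2$ otherwise. An ROL that does not start with $c$ gives at most $u^2$. An ROL that starts with $c$ but does not have $b$ second is also strictly worse, since either it omits $b$ or $z$ may take $b$ in round~3. So $y$ lists $c$ and then $b$. Hence $z$ gets $b$ exactly when $a$ rejects her and $c$ admits $y$. These events concern the relative priorities of disjoint groups, so they are independent under both rules. Thus in every equilibrium $z$ gets
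\begin{equation}\label{eq:sincere}
\frac{q}{q+1}\,u^1+\frac{1}{q+1}\cdot\frac{q}{H+1}\,u^3 .
\end{equation}

\emph{Suppose that $z$ is sophisticated}, and fix an equilibrium. Let $T_y$ and $T_z$ be the latest positions of $b$ in the ROLs that $y$ and $z$ use with positive probability, counting omission as position $\infty$. We claim that $T_y=1$. Assume instead that $T_y\ge2$.

First suppose that $T_z\ge3$. Then one of the two students uses an ROL with $b$ in position $T\ge3$, while the other uses one with $b$ in a position $T'$ with $2\le T'\le T$. Let the former put $b$ second instead. This never hurts her, as her other schools are full after round~1. With positive probability, the latter uses position $T'$, both are rejected in round~1, and the priority at $b$ favors the former if $T'=2$ and the latter if $T'>2$. In that event the change gets her $b$ instead of nothing. This contradicts equilibrium, so $T_z\le2$.

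Let $\xi$ be the probability that $z$ lists $b$ first. When she lists $b$ second, she is rejected in round~1 and precedes $y$ at $b$ with probability at least $\gamma$. (This probability is $\gamma$ under STB and $1/(2(q+1))$ under MTB.) So any ROL of $y$ that does not start with $b$ yields at most
\[
\frac{q}{H+1}\,u^1+(1-\xi)(1-\gamma)u^2<(1-\xi+\xi\gamma)\,u^2 .
\]
Listing $b$ first yields $\bigl(1-\xi+\xi\frac{q}{q+1}\bigr)u^2$, which is at least the right-hand side. This contradicts $T_y\ge2$.

So $y$ lists $b$ first. Each acceptable school of $z$ then has exactly $q$ other first-round applicants. Her equilibrium utility is therefore $u^1q/(q+1)$, which is less than \eqref{eq:sincere}.
\end{proof}

We will reuse the next two lemmas for long lists, so we state them for two kinds of copies. Call a copy \emph{sealed} if, for every assignment of types and in every equilibrium, a school of the copy is listed first only by students who have it in their prescribed segments. Every $k$-isolated copy is sealed. The \emph{helpers} of a pattern are its anchors and the ``rivals'' introduced below. A copy is \emph{protected} if
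\begin{enumerate}
\item[(a)] it is $k$-isolated, or
\item[(b)] it is sealed and its helpers are sincere.
\end{enumerate}
In both cases, anchors list their first choices first.

\begin{lemma}[Sophistication Can Win in Every Equilibrium]\label{lem:soph}
For each $h\ge2$ there is a pattern with a sincere root and segments of length at most $h$, depending only on $u^1,u^2,q,h$, with the following property. If $u^{h+1}\le u^2/4$, the root of every protected copy unconditionally prefers sophistication.
\end{lemma}

\begin{proof}
Prescribe the root's top $h$ schools. Give the first of them $H$ anchors, where $u^1q/(H+1)<u^2/4$, and give the others $q$ anchors each. All $h$ schools fill in round~1, so a sincere root gets less than $u^2/4+u^{h+1}\le u^2/2$. A sophisticated root can get at least $u^2q/(q+1)\ge u^2/2$ by listing her second choice first.
\end{proof}

Case~I of the next proof adapts BGR's Example~3.6. When $u^1/u^2$ is an integer, ties in payoffs defeat that construction, and we use the second round to obtain a strict gain.

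\begin{lemma}[One of Two Students Gains from Sincerity]\label{lem:pair}
There is $\varepsilon>0$, depending only on $u^1,u^2,q$, such that for each $h\ge2$ there is a pattern with the following properties. It depends only on $u^1,u^2,q,h$, has segments of length at most $h$, and contains two sophisticated students, $z_1$ (the root) and $z_2$. Suppose that $u^{h+1}\le\varepsilon$ and that a copy is protected, with $h=k=2$ in case~(a). Then in each equilibrium, one of $z_1,z_2$ gets strictly less than in every equilibrium in which she is sincere, the other is sophisticated, and the copy is protected.
\end{lemma}

\begin{proof}
The segment of $z_i$ is $a$, then $b_i$, then $h-2$ further schools. The two segments share only $a$. Give $A$ anchors to $a$ and $B$ anchors to each $b_i$, and write
\[
x_1=\frac{qu^1}{A+1},\qquad x_2=\frac{qu^1}{A+2},\qquad x=\frac{qu^2}{B+1}.
\]

\emph{Case I: $u^1/u^2$ is not an integer.} Choose $B\in\{q,q+1\}$ such that $(B+1)u^1/u^2$ is not an integer, and let $A+1$ be its integer part. Then $A\ge q$ and $x_2<x<x_1$. Choose $\varepsilon$ with $2\varepsilon<\min\{x_1-x,\,x-x_2\}$.

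\emph{Case II: $u^1/u^2$ is an integer.} Let $B=q-1$ and $A+1=qu^1/u^2$. Then $A\ge q$ and $x_2<x=x_1=u^2$. Choose $\varepsilon$ with $2\varepsilon<x-x_2$, and then $g\ge1$ with
\[
u^2\int_0^1\Bigl(1-\frac{\omega^{q+1}}{q+1}\Bigr)^g\,d\omega\le\varepsilon .
\]
For each $i$, add $g$ \emph{rivals}. Each has a segment $(e,b_i)$, where $e$ is her own new school with $q$ anchors.

In both cases, give each of the further schools $H\ge q$ anchors, where $u^1q/(H+1)\le\varepsilon$.

We first check that in equilibrium a rival lists $e$ first, and that she lists $b_i$ second if $z_i$ lists $a$ first with positive probability. This is clear for sincere rivals, so consider case~(a), where $k=2$. The ROL $(e,b_i)$ yields at least $u^1q/(q+1)\ge u^2$. An ROL that starts with $b_i$ yields less than $u^2$, unless $b_i$ surely has no other first-round applicant besides its anchors. In that situation it yields $u^2$, while $(e,b_i)$ yields strictly more. So all rivals list $e$ first. If $z_i$ sometimes lists $a$ first, then $b_i$ sometimes has a seat in round~2, and $(e,b_i)$ is strictly better than $(e)$.

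The following now hold in every equilibrium.
\begin{enumerate}
\item[(i)] Listing $b_i$ first gives $z_i$ at least $x$.
\item[(ii)] An ROL that does not start with $a$ gives $z_i$ at most $x+2\varepsilon<x_1$ in Case~I, and at most $u^2=x_1$ in Case~II.
\item[(iii)] If the other student of the pair surely lists $a$ first, then a sophisticated $z_i$ never does.
\end{enumerate}
Claim~(i) holds because the copy is sealed. Claim~(ii) holds because $a$ fills in round~1, as do all of $z_i$'s top $h$ schools in Case~I.

For (iii), suppose that $z_i$ lists $a$ first with positive probability. In Case~I this yields at most $x_2+\varepsilon<x$. In Case~II, represent the lottery by independent uniform numbers in $[0,1]$, with lower numbers better, and condition on $z_i$'s number $\omega$ at $b_i$. Independently, each rival is rejected in round~1 and precedes $z_i$ at $b_i$ with probability $\omega/(q+1)$ under MTB and $\omega^{q+1}/(q+1)$ under STB. Any such rival keeps $z_i$ out of $b_i$. So $z_i$ gets at most $x_2+2\varepsilon<x$. Both bounds contradict~(i).

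By (iii), when both students are sophisticated, some $z_i$ uses an ROL that does not start with $a$. Her equilibrium utility then obeys~(ii). If she becomes sincere, then by (iii) her partner never lists $a$ first, so she gets expected utility $x_1$ from $a$ alone. This settles Case~I. In Case~II, $b_i$ has a seat left after round~1. With positive probability, $q$ anchors have the top priorities at $a$, and $z_i$ precedes all the remaining students at $b_i$. She then gets $b_i$, so her expected utility exceeds $x_1$.
\end{proof}

In an $L$-isolated copy of this pattern, $z_1$ and $z_2$ are exactly the students whose first choice is $a$ and whose second choice is among someone else's top $L$. Hence the pairs of two $L$-isolated copies are equal or disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h=L=k$, so that $u^{h+1}=0$. By Lemma~\ref{lem:count}, for each relevant pattern the expected number of roots of $k$-isolated copies is at least a constant times $n$.

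For part~1, take the roots from Lemma~\ref{lem:soph}. No other student's type matters. For part~2, take the roots from Lemma~\ref{lem:strong}. Only the type of $y$ matters. She is never a root, since $H+1$ students find her first choice acceptable, while only $q+1$ find a root's first choice acceptable. For part~3, take from each pair one student supplied by Lemma~\ref{lem:pair}. Only her partner's type matters, and her partner is not in the set.
\end{proof}

\section{Relative Gains: Long Lists}\label{sec:long}

The constant obtained above tends to zero as $k$ grows, because $k$-isolated copies become rare. Our second result gives a constant that does not depend on $k$.

\begin{theorem}[Both Types Often Gain, for All List Lengths]\label{thm:long}
Fix $u^1>u^2>0$, $C>0$, $q$, $\alpha$, and $0<p<1$. There are $\tau>0$ and $n_0$ such that the following hold for all $n\ge n_0$, all $2\le k\le m$, and all utilities with these first two values that satisfy $u^\ell\le C/\log\ell$ for $\ell\ge2$.
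\begin{enumerate}
\item In expectation, at least $\tau n$ sincere students unconditionally prefer sophistication.
\item Select any equilibrium in each realized market. In expectation, at least $\tau n$ sophisticated students each strictly prefer every equilibrium with her sincere to the selected one.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem covers complete lists with geometric or power-law utilities of any rate, and it needs no drop after the second choice. If $k=m$ and $qm\ge n$, one may also add any constant $c>0$ to the utility of every school. Indeed, a complete ROL then guarantees a seat, and completing an ROL never hurts. So in an equilibrium for the shifted utilities everyone is surely matched. Such a profile is an equilibrium for the original utilities too, with all payoffs lowered by $c$.
\end{remark}

The idea is that a student starts her ROL far down her ranking only if her favorite school is much more crowded than the one she picks. Given an equilibrium, let $\lambda(s)$ be the expected number of students who list $s$ first. Put
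\[
\Lambda(s)=\lambda(s)+q+1,\qquad \kappa=\frac{u^1-u^2}{2q+3}.
\]

\begin{lemma}[Distant Applications Come from Crowded Schools]\label{lem:load}
Suppose that in some equilibrium a student $j$ with first choice $a$ lists her $\ell$th choice $b$ first with positive probability, where $\ell\ge2$. Then $u^\ell\Lambda(a)\ge\kappa\Lambda(b)$.
\end{lemma}

\begin{proof}
Take such an ROL, which must be a best response. Modify it by exchanging $a$ and $b$, or by replacing $b$ with $a$ if $a$ is absent. Let $N_s$ be the number of other students who list $s$ first. Let $I_s$ be the event that $s$ would admit $j$ in round~1, and let $F=\{N_a\ge q\}$.

On $I_a$ the modification never hurts, and on $I_a\cap F$ it gains at least $u^1-u^2$. If neither $I_a$ nor $I_b$ holds, it changes nothing. On $I_b\setminus I_a$, which is contained in $F$, it loses at most $u^\ell$. If $\Pr[F]=0$, it is strictly profitable, because $\Pr[I_b]>0$. Hence $\Pr[F]>0$, and
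\begin{equation}\label{eq:swap}
(u^1-u^2)\Pr[I_a\mid F]\le u^\ell\Pr[I_b\mid F].
\end{equation}

Order the other students arbitrarily, and partition $F$ according to the set $J$ of the first $q$ students who list $a$ first. Given $J$, the ROLs remain independent. Students outside $J$ who precede its last member are conditioned not to list $a$ first, and later students are not conditioned at all. So $\E[N_a\mid J]\le q+\lambda(a)$, and Jensen's inequality gives $\Pr[I_a\mid J]\ge q/\Lambda(a)$.

For a student outside $J$, this conditioning does not lower the probability of listing $b$ first. So given $J$, the variable $N_b$ is a sum of independent indicators with mean $\mu\ge\lambda(b)-q-1$. Therefore
\[
\E\Bigl[\frac1{1+N_b}\Bigm|J\Bigr]=\int_0^1\E[t^{N_b}\mid J]\,dt\le\int_0^1e^{-\mu(1-t)}\,dt\le\frac1{\max\{1,\mu\}}\le\frac{2q+3}{\Lambda(b)},
\]
where the last step uses $\Lambda(b)\le\mu+2q+2$. Thus $\Pr[I_b\mid J]\le q(2q+3)/\Lambda(b)$. Average both bounds over $J$ and substitute them in \eqref{eq:swap}.
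\end{proof}

Applying the lemma repeatedly, we can trace a distant application back through ever more crowded schools. The trail must end at a school that unusually many students rank near the top. The existence of such a trail depends only on the rankings, so a single estimate handles all equilibria at once. This gives the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}[Finite Isolation Suffices]\label{lem:seal}
Fix a pattern and $u^1,u^2,C,q,\alpha$. For every large enough $L$ there is $n_0$ such that the following holds for all $n\ge n_0$, and for all $k$ and utilities as in Theorem~\ref{thm:long}. Conditional on a given placement being an $L$-isolated copy, it is sealed with probability at least $1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Choose $h\ge2$ with $C/\log(h+1)\le\min\{\varepsilon,u^2/4\}$, where $\varepsilon$ is from Lemma~\ref{lem:pair}. Take the patterns of Lemmas~\ref{lem:soph} and~\ref{lem:pair}, and prescribe that all helpers are sincere. Fix $L\ge h$ large enough for Lemma~\ref{lem:seal} to apply to both. None of these choices depends on $k$ or on $u^3,u^4,\dots$. By Lemmas~\ref{lem:count} and~\ref{lem:seal}, for each pattern a given student is the root of a sealed $L$-isolated copy with probability bounded away from zero. Such copies are protected. Lemma~\ref{lem:soph} gives part~1. Lemma~\ref{lem:pair} and the disjointness of the pairs give part~2.
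\end{proof}

\section{Equilibrium Selection: Two Schools vs.\ Three}\label{sec:two}

It is natural to ask whether part~2 of Theorem~\ref{thm:main} also holds for $k=2$. It does not.

\begin{theorem}[Three Acceptable Schools are Needed]\label{thm:two}
Let $k=2$, $\alpha=q=1$, and $u^2\le u^1/7$, and use MTB. For every $p$, the expected number of students who unconditionally prefer sincerity is $o(n)$.
\end{theorem}

When $k=2$, we view the market as a multigraph on the schools, in which each student is an edge joining her two acceptable schools. Appendix~\ref{app} reduces the theorem to the following deterministic statement.

\begin{proposition}\label{prop:forest}
Let $k=2$, $q=1$, and $r=u^2/u^1<1/2$, and use MTB. If the market is a forest, then for any assignment of types, no student unconditionally prefers sincerity.
\end{proposition}

\begin{proof}
Say that a student \emph{stays} if she reports truthfully, and \emph{moves} if she lists only her second choice. Listing only her first choice is never better than staying. The reversed list gives her the same as moving, unless nobody else lists her first choice first, in which case staying gives $u^1$. So a pure profile of staying and moving is an equilibrium if no sophisticated student gains by switching between the two.

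Let $s$ be one of student $j$'s schools. Her \emph{branch} away from $s$ is the component of her other school after the edge $j$ is deleted. The rest of the market affects this branch only through $j$'s application to that other school. A profile on the branch is \emph{stable} if, given this application, none of the branch's sophisticated students gains by switching. We will show the following.
\begin{itemize}
\item[(F)] If $s$ is $j$'s first choice, there is $t_j\in\{2,3,\dots,\infty\}$, infinite if $j$ is sincere, with this property. When $N-1$ others list $s$ first, the branch has a stable profile in which $j$ stays if $N\le t_j$ and moves if $N>t_j$, and in which $j$, if sophisticated, does not gain by switching.
\item[(S)] If $s$ is $j$'s second choice, the branch has a stable profile in which $j$ stays and gets her first choice with some probability $\pi_j>0$. If $\pi_j<1/2$, it also has a stable profile in which $j$ moves, and in which switching would get her that school with probability at most $\pi_j$.
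\end{itemize}
In case (S), set $t_j=r/\pi_j$ if $j$ is sophisticated and $t_j=0$ if she is sincere.

\emph{Step 1: solving one school.} Suppose that the students at a school $s$ satisfy (F) or (S). We choose who lists $s$ first so that, with the corresponding branch profiles, nobody gains by switching. Order the thresholds as $t_{(1)}\ge t_{(2)}\ge\cdots$, and let $N$ be the largest $i$ with $t_{(i)}\ge i$, or $0$ if there is none.

\emph{Rule 1.} If $N\ge2$, the first $N$ students list $s$ first. They have $t_j\ge N$, and the others have $t_j<N+1$. This is what (F) requires. An (S) student who moves has $\pi_j\le r/N<1/2$ and $u^2/N\ge u^1\pi_j$, and $s$ would fill without her. A sophisticated (S) student who stays has $u^1\pi_j>u^2/(N+1)$.

If $N\le1$, then at most one student has $t_j\ge2$, and we use one of the next two rules.

\emph{Rule 2.} If there is an (F) student, she alone lists $s$ first. Every other student is an (S) student with $t_j<2$, and so has $u^1\pi_j>u^2/2$ if she is sophisticated.

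\emph{Rule 3.} Otherwise all are (S) students. Let $V_j$ be $j$'s utility when all of them stay. Their first-round rejections are independent. For two of them, $i$ and $j$, let $X$ count the rejected students among the rest, and let $g_0=\E[1/(1+X)]$ and $g_1=\E[1/(2+X)]$. Then $V_j=u^1\pi_j+u^2(1-\pi_j)\bigl(\pi_ig_0+(1-\pi_i)g_1\bigr)$, so
\begin{equation}\label{eq:order}
V_j-V_i=(\pi_j-\pi_i)(u^1-u^2g_0).
\end{equation}
If $V_j\ge u^2$ for all sophisticated $j$, everyone stays. Otherwise a sophisticated $j$ with the least $\pi_j$ moves, alone. By \eqref{eq:order} she has $V_j<u^2$. Hence $\pi_j<r<1/2$, and switching would give her at most $V_j<u^2$. All other sophisticated students have thresholds below $2$, so they do not wish to join her.

\emph{Step 2: proof of (F) and (S).} We use induction on the size of the branch. Let $o$ be $j$'s other school. The other students at $o$ have smaller branches away from $o$, so Step~1 applies to them.

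For (S), solve $o$ with $j$ treated as an (F) student with an infinite threshold. If $N'$ students list $o$ first, put $\pi_j=1/N'$. If $N'\ge3$, then at least $N'-1\ge2$ other students have thresholds of at least $N'$. Solving $o$ without $j$ therefore has at least $N'-1$ students list $o$ first, as required. Note that $\pi_j$ does not depend on $j$'s type.

For (F), solve $o$ for each $N\ge1$ with $j$ treated as an (S) student with $\pi_j=1/N$. She moves only if she is sophisticated and $N\ge3$. If she moves for some $N$, the same branch profile works for all larger $N$, as staying only becomes worse. Let $t_j+1$ be the least $N$ for which she moves, with $t_j=\infty$ if there is none.

\emph{Step 3: comparing the two types.} Let $z$ have second choice $b$. Solve $b$ twice, first with $z$ sophisticated and then with $z$ sincere, and use any equilibria in the other components. It suffices to find an equilibrium with $z$ sincere that gives her no more than the first solution does. If she stays in the first solution, that solution is itself such an equilibrium. If she moves under Rule~3, she gets $u^2>V_z$, while the second solution gives her at most $V_z$.

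Suppose finally that she moves under Rule~1, so that she gets $u^2/N\ge u^1\pi_z$. We show that in the second solution $b$ fills in round~1, which leaves her exactly $u^1\pi_z$. This is clear unless the second solution uses Rule~3. In that case, since $N\ge2$, there is a sophisticated (S) student $j\ne z$ such that $\pi_j,\pi_z\le r/2$. Let $i\in\{j,z\}$ have the larger $\pi_i$. When all stay, the other of the two applies to $b$ in round~2 with probability at least $1-\pi_i$. By \eqref{eq:order},
\[
V_j\le V_i\le u^1\pi_i+(1-\pi_i)\,\frac{1+\pi_i}{2}\,u^2<u^2 .
\]
So Rule~3 has someone move to $b$.
\end{proof}

\section{Conclusion}

The gains from sincerity that BGR identified occur for all utilities on lists of any fixed length, and they persist on complete lists under mild decay. With a fixed number $k\ge3$ of acceptable schools, no rule for selecting equilibria restores the prediction that sophistication never hurts.

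Our constants are very small, so the results say little about how many students gain in practice. The effect in Example~\ref{ex} also relies on a wasted application, so we do not claim it for variants of BM that skip full schools. We leave three questions open: whether the decay condition in Theorem~\ref{thm:long} can be removed, whether linearly many students unconditionally prefer sincerity when lists are complete, and whether Theorem~\ref{thm:two} extends to $u^2>u^1/7$.

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let the pattern have $v$ students and $w$ schools. There are $(1+o(1))n^{v-1}m^w$ placements with the given root. Since the pattern is a tree, its segments have total length $v+w-1$, so they occur with probability $(1+o(1))m^{-(v+w-1)}$. Given the segments, isolation has probability
\[
(1-o(1))\Bigl(1-\frac{Lw+o(1)}{m}\Bigr)^{n-v}\longrightarrow e^{-Lw/\alpha}.
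\]
So the expectation tends to $\alpha^{1-v}e^{-Lw/\alpha}$ times the probability of the prescribed types.

For the bound, build an isolated copy outward from the root. A placed student determines the schools in her segment. A placed school leaves at most $v$ candidates for each adjacent student. Hence there are at most $v^v$ copies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seal}]
Let the pattern have $v$ students and $w$ schools. Put $f(\ell)=(\kappa/C)\log\ell$, $\theta=2C/\kappa$, and $\beta=3/\alpha$. Fix an integer $L_0\ge2\beta e^\theta$ with $f(L_0)\ge2$. Let $D(s)$ be the number of students who have $s$ among their top $L_0$. Take $L\ge L_0$, at least the length of each segment, with $f(L)>q+1+v$.

Suppose that an $L$-isolated copy is not sealed. Then for some types and some equilibrium, a student $j_1$ lists first, with positive probability, a school $s_0$ of the copy that she ranks in a place $\ell_1>L$. Let $s_1$ be her first choice. If some student $j_2$ lists $s_1$ first with positive probability and ranks it in a place $\ell_2>L_0$, let $s_2$ be her first choice, and continue in this way. By Lemma~\ref{lem:load},
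\[
\Lambda(s_i)\ge f(\ell_i)\Lambda(s_{i-1})\ge2\Lambda(s_{i-1}).
\]
So the schools are distinct, hence so are the students, and the process stops at some $s_d$. There $\lambda(s_d)\le D(s_d)$. Since $\Lambda(s_0)\ge1$ and each $f(\ell_i)\ge2$,
\begin{equation}\label{eq:trail}
q+1+D(s_d)\ge\prod_{i=1}^df(\ell_i)\ge\sum_{i=1}^df(\ell_i).
\end{equation}
Schools of the copy have $D\le v$, so by the choice of $L$, the school $s_d$ is outside the copy. Restart the trail from its last school in the copy, and relabel. Now $s_1,\dots,s_d$ are outside the copy. So are $j_1,\dots,j_d$, since their first choices are. Isolation again gives $\ell_1>L$, and \eqref{eq:trail} still holds.

We bound the conditional probability that the rankings contain such a trail. The rankings of students outside the copy remain independent. For large $n$, each is uniform conditioned on an event of probability at least $1/2$. So a given student ranks $s_i$ first and $s_{i-1}$ in place $\ell_i$ with probability at most $2/(m(m-1))$. There are at most $nm$ choices of $(j_i,s_i)$. Ignoring \eqref{eq:trail}, the expected number of trails with given places $\ell_1,\dots,\ell_d$ is thus at most $w\beta^d$.

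For a given trail, $D(s_d)\le v+d+D'$, where $D'$ counts only students outside both the copy and the trail. The variable $D'$ is independent of the rankings of the trail's students. It is a sum of at most $n$ independent indicators, each with mean at most $2L_0/m$. Hence $\E[e^{\theta D'}]\le\exp(\beta L_0e^\theta)$. Since $e^{-\theta f(\ell)}=\ell^{-2}$, Markov's inequality bounds the probability of \eqref{eq:trail} by
\[
K_0\,e^{\theta d}\prod_{i=1}^d\ell_i^{-2},\qquad\text{where } K_0=\exp\bigl(\theta(q+1+v)+\beta L_0e^\theta\bigr).
\]
Summing over $d$, over $\ell_1>L$, and over $\ell_2,\dots,\ell_d>L_0$ gives at most
\[
wK_0\,\frac{\beta e^\theta}{L}\sum_{d\ge1}\Bigl(\frac{\beta e^\theta}{L_0}\Bigr)^{d-1}\le\frac{2wK_0\beta e^\theta}{L}.
\]
As $K_0$ does not depend on $L$, this is at most $1/2$ for large $L$. None of the estimates involves $k$ or $u^3,u^4,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
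Call a school \emph{heavy} if its degree is at least $8$, and a student \emph{active} if her first choice is heavy. Truthful reporting is always a best response for an inactive student. If nobody else lists her first choice first, it gives her $u^1$. Otherwise it gives at least $u^1/7\ge u^2$, while an ROL that starts elsewhere gives at most $u^2$. So every equilibrium with her sincere is also one with her sophisticated, and she does not unconditionally prefer sincerity.

Let all inactive students report truthfully. Link two heavy schools if their distance is at most $3$, and call the resulting connected classes \emph{clusters}. An active student's payoff depends only on students who have a school within distance $2$ of her first choice. Any of these who is active has her first choice in the same cluster. So the game among the active students splits into independent games, one for each cluster.

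Let $z$ be active, with first choice $a$ in a cluster $K$. Let $M$ be the market formed by the students who have a school within distance $2$ of $K$, with the inactive ones treated as sincere. The game of $K$ is exactly the game of $M$. If $M$ is a forest, Proposition~\ref{prop:forest} shows that $z$ does not unconditionally prefer sincerity. It remains to show, for a fixed student $z$, that the probability that $z$ is active and $M$ has a cycle tends to $0$.

Let $E_R$ be the event that some path of length $R$ from $a$ consists only of schools that are heavy or adjacent to a heavy school. Every school on a path of length at most $3$ between heavy schools has this property. So if $E_R$ fails, then $K$ lies within distance $R-1$ of $a$, and $M$ lies within distance $R+2$.

We use the standard local limit of sparse random graphs \citep[see, e.g.,][]{hof}. With $n$ independent uniform edges on $n$ vertices, the neighborhood of fixed radius of a given edge converges in distribution to the corresponding neighborhood in the following tree: two independent Galton--Watson trees with offspring distribution $Z\sim\mathrm{Poisson}(2)$, with their roots joined by that edge. In particular, for fixed $R$, the ball of radius $R+2$ around $a$ has a cycle with probability $o(1)$. Also, $\Pr[E_R]$ converges to its value in the tree.

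In the tree, the expected number of paths of length $R$ from $a$ is at most $2^{R+1}$. In the first-moment count of these paths, each interior vertex has an independent $\mathrm{Poisson}(2)$ number of further edges, which lead to independent Galton--Watson trees. For three consecutive interior vertices, the middle one is heavy or adjacent to a heavy vertex with probability at most
\[
3\Pr[Z\ge6]+2\Pr[Z\ge7]<3(0.0166)+2(0.0046)<0.06 .
\]
These events are independent for disjoint triples. So the limit of $\Pr[E_R]$ is at most $2^{R+1}(0.06)^{\lfloor(R-1)/3\rfloor}$. This tends to $0$ as $R\to\infty$, because $8\cdot0.06<1$.
\end{proof}

\end{document}
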